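\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\mathop{\mathrm{cap}}}

\begin{document}
\title{Systems of quasi-variational inequalities for the switching problem
with mode-dependent dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

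\begin{abstract}
We study the system of quasi-variational inequalities of the optimal
switching problem in the case where a switch changes the underlying Markov
process, and not only the payoff. The $N$ modes are described by coercive
semi-Dirichlet forms with a common domain, and the payoffs by measures. We
prove that the value function solves the system, and that an optimal
strategy exists, as soon as the switching costs exceed
$2\beta\log(1+N\eps^2)$. Here $\beta$ is the form bound of the positive part
of the data and $\eps$ is the distance between the forms. For divergence
form operators with measurable coefficients we prove a converse: the
measures admissible for this class are exactly those satisfying Maz'ya's
trace inequality, and the threshold has the right order. The solution is
unique in an exponential class with asymptotically sharp exponent, but it
need not be unique in the energy space.
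\end{abstract}
\noindent{\small\bf Mathematics Subject Classification (2020):}
35J88, 35R06, 60J45, 93E20.

\section{Introduction}
\label{sec1}

Throughout the paper, $m$ is a fully supported Radon measure on a locally
compact separable metric space $E$, and $L^1,\dots,L^N$ are the generators
of regular semi-Dirichlet forms $\EE^1,\dots,\EE^N$ on $L^2(E;m)$ with one
and the same domain $D$. A local example is
\begin{equation}
\label{eq1.1}
L^jv=\mathop{\mathrm{div}}(a^j\nabla v),
\end{equation}
and a nonlocal one is
\begin{equation}
\label{eq1.2}
L^jv(x)=\mathrm{p.v.}\int_{\BR^d}(v(y)-v(x))
\frac{k^j(x,y)}{|x-y|^{d+2s}}\,dy,\qquad 0<s<1.
\end{equation}
In both cases $E$ is a bounded open set, $v=0$ outside $E$, and the matrices
$a^j$ or kernels $k^j$ are symmetric, merely measurable, and lie between $1$
and a constant $\Lambda$.

We are given measures $\mu^j$, sets
$\II_j\subset\{1,\dots,N\}\setminus\{j\}$ and costs $c_{j,i}\ge c>0$. We
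look for a function $u=(u^1,\dots,u^N)$ and positive measures $\nu^j$ such
that
\begin{equation}
\label{eq1.3}
\left\{
\begin{array}{l}
-L^ju^j=\mu^j+\nu^j,\medskip\\
u^j\ge H^j(u):=\max_{i\in\II_j}(u^i-c_{j,i}),\medskip\\
\nu^j(\{u^j>H^j(u)\})=0,\qquad j=1,\dots,N.
\end{array}
\right.
\end{equation}
This is the dynamic programming system of the following problem. In mode $j$
the state moves as the Markov process generated by $L^j$ and earns the
additive functional of $\mu^j$. At any time the controller may pay $c_{j,i}$
and pass to a mode $i\in\II_j$.

For operators with regular coefficients, (\ref{eq1.3}) goes back to Evans
and Friedman \cite{EF} (see also \cite{LB}, and \cite{FM} for a
probabilistic treatment of controlled It\^o equations). For divergence form
operators, the classical variational theory \cite{BL,HJ} deals with bounded
solutions. It starts from a supersolution common to all modes, in practice a
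constant, which is available when the payoffs are nonpositive, or bounded
and discounted. Dirichlet forms and measure data were brought into the
subject by Klimsiak \cite{K1} (see \cite{K2} for the parabolic case). He
solved (\ref{eq1.3}), and semilinear versions of it, for all smooth measures
with finite potential, provided that $L^1=\dots=L^N$. That restriction is
built into his method, obliquely reflected BSDEs \cite{DHP,HZ,HT} along one
uncontrolled process. It also supplies the common supersolution, namely the
potential of $\sum_j|\mu^j|$.

When the operators differ, a common supersolution need not exist, and to our
knowledge it has not been known for which data (\ref{eq1.3}) is solvable.
Our answer involves two numbers. The first is the distance $\eps$ from the
forms $\EE^j$ to a reference form $\EE$ (see (\ref{eq2.1})). It is always
finite, and for (\ref{eq1.1}), (\ref{eq1.2}) one can take
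$\eps=(\Lambda-1)/\sqrt\Lambda$. The second is the form bound $\beta(\mu)$
of $\mu=\bigvee_j\mu^{j,+}$, that is, the best constant in the trace
inequality $\int v^2\,d\mu\le\beta\,\EE(v,v)$. We prove the following.
\begin{enumerate}[(a)]
\item If the forms are coercive, the data are finite form-bounded measures,
and
\begin{equation}
\label{eq1.4}
c>2\beta(\mu)\log(1+N\eps^2),
\end{equation}
then (\ref{eq1.3}) has a minimal solution. It is the value function, and the
strategy of switching on the contact sets is optimal (Theorems \ref{th3.4}
and \ref{th4.3}). In discounted problems with $m(E)<\infty$ only the
relative form bound matters. For (\ref{eq1.1}) with $d\ge3$ this gives
solvability for all data in $L^{d/2}$ and all costs (Corollary
\ref{cor4.4}).

\item Conversely, for \emph{every} finite positive measure $\mu$, if
\[
c<\tfrac18(1-\Lambda^{-1/2})^2\beta(\mu),
\]
then there are two operators (\ref{eq1.1}) for which the system with
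$\mu^1=\mu^2=\mu$ does not even have a superharmonic supersolution. Thus
$\mu$ is admissible for all pairs (\ref{eq1.1}) at some finite cost if and
only if it satisfies the trace inequality. For $N=2$ the logarithmic factor
in (\ref{eq1.4}) is optimal up to an absolute constant (Theorem
\ref{th5.3}).

\item The solution is unique among those for which $e^{\lambda u^j}-1$ has a
majorant in $D$, with an explicit $\lambda$ (Theorem \ref{th4.3}). In $D$
itself uniqueness fails, even for zero data and constant positive costs, and
our exponent $\lambda$ is asymptotically sharp as $\Lambda\to\infty$
(Theorem \ref{th5.5} and Remark \ref{rem5.6}).
\end{enumerate}
In particular, the $L^1$-theory of \cite{K1} does not survive an arbitrarily
small mode-dependent perturbation of the coefficients (Example \ref{ex5.4}).
The converse (b) concerns the class (\ref{eq1.1}) as a whole, and particular
families may admit more data. We do not treat right-hand sides depending on
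$u$, or forms with different domains.

The following heuristic explains these results. By alternating between two
rough operators on cells of size $r$, the controller can create a drift of
order $1/r$ at a cost of order $c/r^2$ per unit time. This is the mechanism
of Brownian ratchets \cite{R}; for a related effect see \cite{PPS}. A drift
$b$ thus costs about $c|b|^2$, so (\ref{eq1.3}) should behave like the
equation $-\Delta u=c^{-1}|\nabla u|^2+\mu$. For that equation the role of
the trace inequality, of the exponential substitution and of exponential
uniqueness classes is known from \cite{ADP,FeM,HMV}, and these papers guided
us.

In Section \ref{sec2} we solve an exponential version of (\ref{eq1.3}), in
which the barrier is a fixed fraction of the largest component. The main new
tool is Lemma \ref{lem2.3}. It provides test functions which vanish on the
contact sets and still make the system coercive. In Section \ref{sec3} we
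take logarithms to get supersolutions of (\ref{eq1.3}), and then obtain a
solution by the usual monotone iteration \cite{BL,DHP,K1}. Section
\ref{sec4} deals with the switching problem and with uniqueness. Section
\ref{sec5} contains the converse results.

\section{Systems with proportional barriers}
\label{sec2}

We follow the terminology of \cite{MOR,O}. In particular,
$\EE^j(v,w)=(-L^jv,w)$, where $(\cdot,\cdot)$ is the inner product of
$L^2(E;m)$. We fix one more regular semi-Dirichlet form $\EE$ with domain
$D$ and assume the following.
\begin{enumerate}
\item[(H1)] There is $\alpha_0>0$ such that
$\alpha_0(v,v)\le\EE(v,v)\le\EE^j(v,v)$ for $v\in D$, $j=1,\dots,N$.
\end{enumerate}
The second inequality is a normalization: for coercive forms with a common
domain it holds with $\EE$ a small multiple of $\EE^1$. The norms
$\|v\|=\EE(v,v)^{1/2}$ and $\|v\|_j=\EE^j(v,v)^{1/2}$ are complete, hence
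equivalent, and by the sector condition all the forms are bounded. We can
therefore fix $\eps\ge0$ such that
\begin{equation}
\label{eq2.1}
|\EE^j(v,w)-\EE(v,w)|\le\eps\|v\|\,\|w\|_j,\qquad v,w\in D,\quad
j=1,\dots,N.
\end{equation}
We put
\[
q(\delta)=\min\Big\{\frac{\eps}{2}\sqrt{\frac N\delta},\,
\frac{\eps N}{\delta}\Big\},\qquad\delta>0.
\]

\begin{example}
\label{ex2.1}
Suppose that the forms are symmetric and $\EE\le\EE^j\le\Lambda\EE$ on the
diagonal, as in (\ref{eq1.1}) and (\ref{eq1.2}). Then
$\EE^j(v,w)=\EE(v,Tw)$ for an operator $T$ which is self-adjoint on
$(D,\EE)$ and has spectrum in $[1,\Lambda]$. Since
$(T-1)^2\le\Lambda^{-1}(\Lambda-1)^2T$, inequality (\ref{eq2.1}) holds with
$\eps=(\Lambda-1)/\sqrt\Lambda$.
\end{example}

\subsection{Single equations}

The space $D$ is a vector lattice, and the Markov property gives
\begin{equation}
\label{eq2.2}
\EE^j(v,v^+)\ge\|v^+\|_j^2,\qquad v\in D.
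\end{equation}
Since the norms are equivalent, exceptional sets and quasi-continuity are
the same for all the forms. Elements of $D$ are always represented by Borel
quasi-continuous versions, and relations between functions are understood
quasi-everywhere (q.e.). Let $\BX^j=(X,P^j_x)$ be the Hunt process of
$\EE^j$, with cemetery $\partial$ and life time $\zeta$. We put
$X_\infty=\partial$, and $v(\partial)=0$ for $v\in D$. We will use the
following standard facts (see \cite{MOR} and \cite[Chapters 2--4]{O}).
\begin{enumerate}
\item[(P1)] A sequence convergent in $D$ has a q.e. convergent subsequence.
Hence, by Mazur's lemma, an increasing sequence bounded in $D$ converges
both weakly and q.e. to an element of $D$. Every quasi-open set is q.e.
equal to $\{w>0\}$ for some nonnegative $w\in D$.

\item[(P2)] Let $S_0$ be the set of positive Radon measures $\sigma$ such
that $\int|v|\,d\sigma\le C\|v\|$ for $v\in D\cap C_c(E)$. These measures
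charge no exceptional sets, and they represent exactly the positive
continuous linear functionals on $D$. For $\sigma\in S_0-S_0$ the potential
$U^j\sigma\in D$ is defined by $\EE^j(U^j\sigma,v)=\int v\,d\sigma$,
$v\in D$.

\item[(P3)] To $\sigma\in S_0$ corresponds a positive continuous additive
functional $A^\sigma$ of $\BX^j$ with
$U^j\sigma(x)=\BE^j_xA^\sigma_\infty$ q.e. The correspondence is additive,
and $dA^{f\sigma}=f(X)\,dA^\sigma$. For q.e. starting point, a given
exceptional set is not visited, and a given quasi-continuous function is
right-continuous along the paths on $[0,\zeta)$.
\end{enumerate}
The formula for $U^j\sigma$ follows from its discounted version by letting
the discount tend to zero, which (H1) permits. By the Markov property, for
$\sigma\in S_0-S_0$ and q.e. $x$,
\begin{equation}
\label{eq2.3}
U^j\sigma(X_t)+A^\sigma_t,\quad 0\le t\le\infty,\quad
\mbox{is a uniformly integrable $P^j_x$-martingale}.
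\end{equation}
Each argument below involves countably many q.e. relations. We enlarge the
union of their exceptional sets for $\BX^1,\dots,\BX^N$ in turn, countably
many times. This gives one exceptional set outside which all the relations
hold, and whose complement is invariant for every $\BX^j$. Starting points
are always taken in that complement.

The \emph{form bound} of a positive Radon measure $\sigma$ is
\[
\beta(\sigma)=\sup\Big\{\int v^2\,d\sigma:\ v\in D\cap C_c(E),\
\|v\|\le1\Big\}.
\]
If $\sigma(E)$ and $\beta(\sigma)$ are finite, then by the Schwarz
inequality and Fatou's lemma $\sigma\in S_0$,
$\int v^2\,d\sigma\le\beta(\sigma)\|v\|^2$ for all $v\in D$, and
$|v|\sigma\in S_0$ for all $v\in D$.

We call $w\in D$ a $(j,\sigma)$-supersolution if
$\EE^j(w,v)\ge\int v\,d\sigma$ for all nonnegative $v\in D$. The next lemma
is classical.

\begin{lemma}
\label{lem2.2}
Let $\sigma\in S_0-S_0$, $g\in D$, and let $\psi\le g$ be quasi-continuous
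or identically $-\infty$. Then there is a smallest
$(j,\sigma)$-supersolution $w\ge\psi$, which we denote by
$\mathrm{OP}^j(\sigma,\psi)$. It is nondecreasing in $\sigma$ and $\psi$,
and
\[
\|w\|\le C(\|g\|+\|\sigma\|_{D^*}),\qquad w=U^j(\sigma+\nu),
\]
where $C$ depends only on the forms, $\nu\in S_0$ and $\nu(\{w>\psi\})=0$.
\end{lemma}
\begin{proof}
By Stampacchia's theorem (see \cite[Chapter II]{KS}) there is $w\ge\psi$ in
$D$ such that $\EE^j(w,v-w)\ge\int(v-w)\,d\sigma$ for all $v\ge\psi$ in $D$.
The choice $v=g$ gives the estimate, and the choices $v\ge w$ give $\nu$. If
$w'\ge\psi$ is a supersolution, then $v=w\wedge w'$ yields
$\EE^j(w-w',(w-w')^+)\le0$, so $w\le w'$ by (\ref{eq2.2}). Monotonicity
follows. Finally, by (P1) there is $w_k\in D$ with $0\le w_k\le1/k$ and
$\{w_k>0\}=\{w-\psi>1/k\}$. Taking $v=w-w_k$ we get $\int w_k\,d\nu=0$.
\end{proof}

\subsection{Systems of equations}

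\begin{lemma}
\label{lem2.3}
Let $\delta>0$ and $y^1,\dots,y^N\in D$. Set
\[
\ell=\max_{S\subset\{1,\dots,N\}}\frac{\sum_{j\in S}y^j}{\delta+|S|},\qquad
\varphi^j=\frac1\delta(y^j-\ell)^+,\qquad
Q=\|\ell\|^2+\delta\sum_j\|\varphi^j\|_j^2,
\]
where $S=\emptyset$ is allowed. Then $\ell,\varphi^j$ are nonnegative
elements of $D$, and
\begin{equation}
\label{eq2.4}
\ell\ge\frac{\max_iy^i}{1+\delta},\qquad\sum_j\varphi^j=\ell,\qquad
\sum_jy^j\varphi^j=\ell^2+\delta\sum_j(\varphi^j)^2.
\end{equation}
Moreover,
\begin{equation}
\label{eq2.5}
\sum_j\EE^j(y^j,\varphi^j)\ge(1-q(\delta))\,Q.
\end{equation}
\end{lemma}
\begin{proof}
Since $D$ is a lattice, $\ell,\varphi^j\in D$. One-point sets $S$ give the
first relation in (\ref{eq2.4}). For every $S$ we have
$\sum_{j\in S}(y^j-\ell)\le\delta\ell$, with equality for a maximizing $S$.
Hence $\sum_j(y^j-\ell)^+=\delta\ell$, which is the second relation. The
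third follows because $y^j=\ell+\delta\varphi^j$ on $\{\varphi^j>0\}$.

Let $s^2=\sum_j\|\varphi^j\|_j^2$. By (\ref{eq2.2}),
\[
\sum_j\EE^j(y^j-\ell,\varphi^j)\ge\delta s^2.
\]
Since the $\varphi^j$ add up to $\ell$, (\ref{eq2.1}) gives
\[
\sum_j\EE^j(\ell,\varphi^j)\ge\EE(\ell,\ell)
-\eps\|\ell\|\sum_j\|\varphi^j\|_j
\ge\|\ell\|^2-\eps\sqrt N\,\|\ell\|s.
\]
So the left-hand side of (\ref{eq2.5}) is at least
$Q-\eps\sqrt N\|\ell\|s$. On the one hand, $\|\ell\|s\le Q/(2\sqrt\delta)$.
On the other hand, $\|\ell\|\le\sum_j\|\varphi^j\|\le\sqrt Ns$, so
$\|\ell\|s\le\sqrt NQ/\delta$. This proves (\ref{eq2.5}).
\end{proof}

\begin{proposition}
\label{prop2.4}
Let $\mu$ be a finite positive measure, and let $\lambda,\delta>0$ satisfy
$\lambda\beta(\mu)+q(\delta)<1$. Then for all $g\in D$ and $\varrho\in S_0$
there exist $y^j\in D$ and $\sigma^j\in S_0$, $\sigma^j\ge\varrho$, such
that, with $z^j=1+y^j$,
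\begin{equation}
\label{eq2.6}
y^j=U^j(\lambda z^j\mu+\sigma^j),\qquad y^j\ge g^+,\qquad
z^i\le(1+\delta)z^j,\qquad i,j=1,\dots,N.
\end{equation}
Moreover, for q.e. $x$ and all stopping times $\tau\le\infty$,
\begin{equation}
\label{eq2.7}
\BE^j_x\big[e^{\lambda A^\mu_\tau}z^j(X_\tau)\big]\le z^j(x).
\end{equation}
\end{proposition}
\begin{proof}
Write $\mathrm{OP}^j(\varrho,g^+)=U^j\varrho^j$, where
$\varrho^j\ge\varrho$. Define
\[
y^j_0=0,\qquad
y^j_{n+1}=\mathrm{OP}^j\Big(\lambda(1+y^j_n)\mu+\varrho^j,\
\frac{\max_iy^i_n}{1+\delta}\Big).
\]
By Lemma \ref{lem2.2} these sequences increase. Let $\ell_n,\varphi^j_n,Q_n$
be associated with $y_n$ as in Lemma \ref{lem2.3}. For $n\ge1$, the measure
$\nu$ in the obstacle problem for $y^j_n$ is carried by the set where
$y^j_n=\max_iy^i_{n-1}/(1+\delta)$. By monotonicity and (\ref{eq2.4}), on
this set $y^j_n\le\ell_n$, that is $\varphi^j_n=0$. We test the $j$-th
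equation with $\varphi^j_n$, use $y^j_{n-1}\le y^j_n$ and sum over $j$. By
Lemma \ref{lem2.3},
\begin{align*}
(1-q(\delta))Q_n
&\le\lambda\int\Big(\ell_n^2+\delta\sum_j(\varphi^j_n)^2\Big)\,d\mu
+\lambda\int\ell_n\,d\mu+\sum_j\int\varphi^j_n\,d\varrho^j\\
&\le\lambda\beta(\mu)Q_n+C\sqrt{Q_n}
\end{align*}
with $C$ independent of $n$. Hence $\{\ell_n\}$ is bounded in $D$.

The barrier for $y^j_{n+1}$ is at most $\ell_n$. Its datum is bounded in
$D^*$, because $0\le y^j_n\le(1+\delta)\ell_n$ is bounded in $L^2(\mu)$. By
Lemma \ref{lem2.2}, $\{y^j_n\}$ is bounded in $D$, so by (P1) it converges
weakly and q.e. to some $y^j\in D$. By monotone convergence, $y^j$ is a
$(j,\lambda z^j\mu+\varrho^j)$-supersolution. Also $y^j\ge U^j\varrho^j\ge
g^+$ and $y^i\le(1+\delta)y^j$. This gives (\ref{eq2.6}).

By (\ref{eq2.3}),
$dz^j(X)=dM-\lambda z^j(X)\,dA^\mu-dA^{\sigma^j}$ for a martingale $M$, and
$z^j(X_t)\to1=z^j(\partial)$ as $t\to\infty$. Integration by parts gives
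\[
d\big(e^{\lambda A^\mu}z^j(X)\big)=e^{\lambda A^\mu}(dM-dA^{\sigma^j}).
\]
A positive local supermartingale is a supermartingale, so (\ref{eq2.7})
follows.
\end{proof}

\section{Systems of quasi-variational inequalities}
\label{sec3}

From now on $\mu=\bigvee_j\mu^{j,+}$ is the least measure dominating all the
$\mu^{j,+}$, and $H^j=-\infty$ if $\II_j=\emptyset$. In addition to (H1) we
make the following hypotheses.
\begin{enumerate}
\item[(H2)] The measure $\eta=\sum_j|\mu^j|$ is finite and
$\beta(\eta)<\infty$.
\item[(H3)] The functions $c_{j,i}:E\to\BR$ are Borel and quasi-continuous,
and $c_{j,i}\ge c$ for a constant $c>0$.
\item[(H4)] There are $\lambda>0$ and $\beta,\gamma\ge0$ such that
\[
\int v^2\,d\mu\le\beta\big(\|v\|^2+\gamma(v,v)\big),\quad v\in D,\qquad
\lambda\beta+q(e^{\lambda c}-1)<1.
\]
If $\gamma>0$, we also require that $m(E)<\infty$ and that the problem is
discounted, i.e. for some $\alpha>0$ all the forms
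$\EE^j-\alpha(\cdot,\cdot)$ are nonnegative regular semi-Dirichlet forms.
\end{enumerate}

\begin{remark}
\label{rem3.1}
Condition (\ref{eq1.4}) implies (H4) with $\gamma=0$, $\beta=\beta(\mu)$.
Indeed, if $\beta>0$, take $\lambda=1/(2\beta)$. Then
$e^{\lambda c}-1>N\eps^2$, so $q(e^{\lambda c}-1)<1/2$. If $\beta=0$, every
large $\lambda$ will do. No smallness is required of the negative parts of
the data.
\end{remark}

\begin{definition}
A function $u\in D^N$ is a \emph{supersolution} of (\ref{eq1.3}) if for
every $j$ we have $u^j\ge H^j(u)$ and $u^j=U^j(\mu^j+\nu^j)$ with
$\nu^j\in S_0$. It is a \emph{solution} if, moreover,
$\nu^j(\{u^j>H^j(u)\})=0$. By $\KK_\lambda$ we denote the set of $u\in D^N$
such that $\max_je^{\lambda u^j}\le1+g$ for some $g\in D$.
\end{definition}

The class $\KK_\lambda$ contains every $u\in D^N$ which is bounded from
above.

\subsection{Logarithmic majorants}

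\begin{proposition}
\label{prop3.3}
Assume {\rm(H1)--(H4)}. There is $c'\in(0,c)$ with the following property.
For every nonnegative $g\in D$ there exist $y^j\in D$, $y^j\ge g$, such that
the functions $\bar u^j=\lambda^{-1}\log(1+y^j)$ satisfy
\begin{equation}
\label{eq3.1}
\bar u^i\le\bar u^j+c',\qquad
\BE^j_x\big[A^\mu_\tau+\bar u^j(X_\tau)\big]\le\bar u^j(x)
\end{equation}
for all $i,j$, q.e. $x$ and all stopping times $\tau\le\infty$.
\end{proposition}
\begin{proof}
By continuity of $q$ we can choose $c'<c$ so that $\delta=e^{\lambda c'}-1$
satisfies $\lambda\beta+q(\delta)<1$. If $\gamma=0$, the assertion follows
from (\ref{eq2.6}), (\ref{eq2.7}) and Jensen's inequality.

Let $\gamma>0$ and $\Gamma=\alpha e^{\gamma/\alpha}$, so that
\begin{equation}
\label{eq3.2}
(\alpha+\gamma)s-\Gamma\le\alpha s\log s,\qquad s>0.
\end{equation}
The forms $\EE+\gamma(\cdot,\cdot)$ and $\EE^j+\gamma(\cdot,\cdot)$ satisfy
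(H1), and (\ref{eq2.1}) with the same $\eps$. We apply Proposition
\ref{prop2.4} to them with $\varrho=\Gamma m$. The first inequality in
(\ref{eq3.1}) again follows from (\ref{eq2.6}).

Let $\tilde X$ be the process of $\EE^j-\alpha(\cdot,\cdot)$, and let
$\tilde A^\mu$ be its additive functional associated with $\mu$. Then
$\BX^j$ is $\tilde X$ killed at rate $\alpha$. For $\tilde X$, the function
$y^j$ is the $(\alpha+\gamma)$-potential of a measure not less than
$\lambda z^j\mu+\Gamma m$. Put $Z=z^j(\tilde X)$. This process equals $1$
after the life time. By (\ref{eq3.2}) there is a local martingale $M$ such
that
\[
dZ\le dM+\alpha Z\log Z\,dt-\lambda Z\,d\tilde A^\mu,
\]
in the sense that the difference of the two sides is the differential of an
increasing process. By It\^o's formula and concavity of the logarithm,
\[
d\log Z\le Z_-^{-1}\,dM+\alpha\log Z\,dt-\lambda\,d\tilde A^\mu.
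\]
Thus $e^{-\alpha t}\bar u^j(\tilde X_t)+\int_0^te^{-\alpha s}\,d\tilde
A^\mu_s$ is a nonnegative local supermartingale. Taking expectations gives
the second inequality in (\ref{eq3.1}) for deterministic times. By the
Markov property, $A^\mu+\bar u^j(X)$ is then a nonnegative right-continuous
$P^j_x$-supermartingale, and optional sampling completes the proof.
\end{proof}

\subsection{Existence of solutions}

Suppose that $w=U^j(\mu^j+\nu)\ge\psi$, where $\psi$ is as in Lemma
\ref{lem2.2} and $\nu\in S_0$ is carried by $F=\{x\in E:w(x)=\psi(x)\}$. Let
$\tau_F=\inf\{t\ge0:X_t\in F\}$. By (P3), for q.e. $x$ we have $P^j_x$-a.s.
\begin{equation}
\label{eq3.3}
A^\nu_{\tau_F}=0,\qquad X_{\tau_F}\in F\quad\mbox{on }\{\tau_F<\infty\}.
\end{equation}
The first relation holds because $A^\nu$ is continuous and
$dA^\nu=\mathbf 1_F(X)\,dA^\nu$. The second holds because $(w-\psi)(X)$ is
right-continuous.

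\begin{theorem}
\label{th3.4}
Assume {\rm(H1)--(H4)}. Then {\rm(\ref{eq1.3})} has a solution
$u\in\KK_\lambda$ which lies below every supersolution.
\end{theorem}
\begin{proof}
Set $u^j_0=U^j\mu^j$ and $u^j_{n+1}=\mathrm{OP}^j(\mu^j,H^j(u_n))$. By Lemma
\ref{lem2.2} and induction, $\{u_n\}$ increases and lies below every
supersolution.

Let $\bar u,y$ be given by Proposition \ref{prop3.3} with $g=0$. We claim
that $u_n\le\bar u$. For $n=0$ this follows from (\ref{eq3.1}) with
$\tau=\infty$. If $u_n\le\bar u$, then
$H^j(u_n)\le\max_i\bar u^i-c\le\bar u^j$. Let $\tau$ be the entrance time of
$\{u^j_{n+1}=H^j(u_n)\}$. By (\ref{eq2.3}), (\ref{eq3.3}) and (\ref{eq3.1}),
\[
u^j_{n+1}(x)=\BE^j_x\big[A^{\mu^j}_\tau
+H^j(u_n)(X_\tau)\mathbf 1_{\{\tau<\infty\}}\big]
\le\BE^j_x\big[A^\mu_\tau+\bar u^j(X_\tau)\big]\le\bar u^j(x),
\]
which proves the claim.

All the barriers $H^j(u_n)$ are therefore dominated by $y^j/\lambda\in D$,
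and by Lemma \ref{lem2.2} the sequence $\{u_n\}$ is bounded in $D^N$. By
(P1) it converges weakly and q.e. to a supersolution $u\le\bar u$. In
particular, $u\in\KK_\lambda$. Put $w^j=\mathrm{OP}^j(\mu^j,H^j(u))$. Then
$w^j\le u^j$ by minimality, and $w^j\ge u^j_{n+1}$ for all $n$ by
monotonicity. Hence $w^j=u^j$, so $u$ is a solution.
\end{proof}

\section{Switching problem}
\label{sec4}

Since the law of the state depends on the strategy, we describe a strategy
together with the motion that it produces.

\begin{definition}
A \emph{strategy} $\mathcal S$ starting from $(x,j)$ is a sequence
$(x_k,\xi_k,X^k,\tau_k)_{k\ge0}$ on a probability space with a filtration
$(\GG_k)_{k\ge0}$, such that $(x_0,\xi_0)=(x,j)$ and
\begin{enumerate}[(i)]
\item $(x_k,\xi_k)$ is $\GG_k$-measurable and $(X^k,\tau_k)$ is
$\GG_{k+1}$-measurable,
\item conditionally on $\GG_k$, the process $X^k$ is a copy of
$\BX^{\xi_k}$ started at $x_k$, and $\tau_k\le\infty$ is a stopping time of
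this copy,
\item $x_{k+1}=X^k_{\tau_k}$; moreover, $\xi_{k+1}\in\II_{\xi_k}$ if
$x_{k+1}\in E$, and $\xi_{k+1}=\xi_k$ if $x_{k+1}=\partial$.
\end{enumerate}
\end{definition}

Thus $\tau_k$ is the time between two consecutive switches, and
$\Theta=\#\{k\ge1:x_k\in E\}$ is the number of switches. We write
$A^{\sigma,k}$ for the value of $A^\sigma$ along $X^k$ at time $\tau_k$. The
reward of the $k$-th stage and the cost of the $k$-th switch are
\[
r_k=A^{\mu^{\xi_k},k},\qquad
\kappa_k=c_{\xi_{k-1},\xi_k}(x_k)\mathbf 1_{\{x_k\in E\}}.
\]
We call $\mathcal S$ \emph{admissible} if
$\BE\sum_{k\ge1}\kappa_k<\infty$. In that case $\BE\Theta<\infty$, and we
put
\[
J(\mathcal S)=\BE\sum_{k\ge0}(r_k-\kappa_{k+1}).
\]
The next lemma shows that this series converges absolutely in $L^1$. It also
provides the transversality condition needed for unbounded solutions.

\begin{lemma}
\label{lem4.2}
Assume {\rm(H1), (H2)}.
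\begin{enumerate}[\rm(i)]
\item There are $C>0$ and a nonnegative $g_0\in D$ such that
$U^j\eta\le C\log(1+g_0)$ for all $j$.
\item Let $g\in D$ be nonnegative. For q.e. $x$ there is $C(x)<\infty$ such
that for every strategy starting from $(x,j)$ and every $n$,
\[
\BE\Big[\sum_{k<n}A^{\eta,k}+\log(1+g(x_n))\Big]
\le C(x)\big(1+\BE(n\wedge\Theta)\big).
\]
If $\BE\Theta<\infty$, then $\BE\log(1+g(x_n))\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\delta$ large and $\lambda_0>0$ small, so that
$\lambda_0\beta(\eta)+q(\delta)<1$. Let $z^j\ge1+g$ be given by Proposition
\ref{prop2.4} for the measure $\eta$. Jensen's inequality in (\ref{eq2.7}),
with $\tau=\infty$, gives $\lambda_0U^j\eta\le\log z^j$, which proves (i).

By (\ref{eq2.7}) and the last relation in (\ref{eq2.6}), the sequence
\[
M_n=(1+\delta)^{-(n\wedge\Theta)}
\exp\Big(\lambda_0\sum_{k<n}A^{\eta,k}\Big)\,z^{\xi_n}(x_n)
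\]
is a $(\GG_n)$-supermartingale. Hence $\BE\log M_n\le\log z^j(x)$, which
implies the inequality in (ii). Furthermore, $g(x_n)=0$ on $\{\Theta<n\}$,
so
\[
\BE\log(1+g(x_n))\le\BE\big[\log^+M_n;\,\Theta\ge n\big]
+n\log(1+\delta)\,P(\Theta\ge n).
\]
The variables $\log^+M_n$ are uniformly integrable, because
$\BE M_n\le z^j(x)$. Therefore both terms tend to zero if
$\BE\Theta<\infty$.
\end{proof}

With a solution $v$ of (\ref{eq1.3}) we associate the following strategy
$\mathcal S^v$, which exists by the Ionescu-Tulcea theorem. The time
$\tau_k$ is the entrance time of $X^k$ into $\{v^{\xi_k}=H^{\xi_k}(v)\}$,
and $\xi_{k+1}$ is the least index at which the maximum in
$H^{\xi_k}(v)(x_{k+1})$ is attained.

\begin{theorem}
\label{th4.3}
Assume {\rm(H1)--(H4)}. Then {\rm(\ref{eq1.3})} has exactly one solution $u$
in $\KK_\lambda$. For q.e. $x$ and all $j$, the strategy $\mathcal S^u$
starting from $(x,j)$ is admissible and
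\[
u^j(x)=J(\mathcal S^u)=\sup_{\mathcal S}J(\mathcal S),
\]
where the supremum is taken over all admissible strategies starting from
$(x,j)$.
\end{theorem}
\begin{proof}
By Theorem \ref{th3.4} it suffices to prove the representation for an
arbitrary solution $v\in\KK_\lambda$. Since $v^j\ge-U^j\eta$, Lemma
\ref{lem4.2}(i) gives a nonnegative $g\in D$ such that
\begin{equation}
\label{eq4.1}
e^{\lambda v^j}\le1+g,\qquad|v^j|\le C\log(1+g),\qquad j=1,\dots,N.
\end{equation}
For a given strategy, write $v_n=v^{\xi_n}(x_n)$ and
$R_n=\sum_{k<n}(r_k-\kappa_{k+1})$. By Lemma \ref{lem4.2}(ii), all the
variables $r_k$ and $v^i(x_k)$ are integrable. By (\ref{eq2.3}) and the
constraint in (\ref{eq1.3}),
\begin{equation}
\label{eq4.2}
\BE\big[r_k+v^{\xi_k}(x_{k+1})\,\big|\,\GG_k\big]\le v_k,\qquad
v_{k+1}-\kappa_{k+1}\le v^{\xi_k}(x_{k+1}).
\end{equation}
If the strategy is admissible, it follows that $\BE[R_n+v_n]\le v^j(x)$. By
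Lemma \ref{lem4.2}(ii) and (\ref{eq4.1}), $\BE R_n\to J(\mathcal S)$ and
$\BE|v_n|\to0$. Hence $J(\mathcal S)\le v^j(x)$.

Now consider $\mathcal S^v$. By (\ref{eq3.3}), both relations in
(\ref{eq4.2}) are equalities. In particular each $\kappa_k$ is integrable,
and
\begin{equation}
\label{eq4.3}
v^j(x)=\BE[R_n+v_n],\qquad n\ge1.
\end{equation}
Let $\bar u$ be given by Proposition \ref{prop3.3} for the function $g$ from
(\ref{eq4.1}). Then $\bar u\ge v$; it is here that the value of $\lambda$ in
the definition of $\KK_\lambda$ matters. Iterating (\ref{eq3.1}), we get
\[
\BE\Big[\sum_{k<n}A^{\mu,k}+\bar u^{\xi_n}(x_n)\Big]
\le\bar u^j(x)+c'\,\BE(n\wedge\Theta).
\]
We have $r_k\le A^{\mu,k}$, $v_n\le\bar u^{\xi_n}(x_n)$ and
$c(n\wedge\Theta)\le\sum_{k=1}^n\kappa_k$. Combining the last display with
(\ref{eq4.3}) therefore yields
\[
\Big(1-\frac{c'}c\Big)\BE\sum_{k=1}^n\kappa_k\le\bar u^j(x)-v^j(x).
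\]
Thus $\mathcal S^v$ is admissible. Letting $n\to\infty$ in (\ref{eq4.3}) as
before, we obtain $v^j(x)=J(\mathcal S^v)$.
\end{proof}

\begin{corollary}
\label{cor4.4}
Let $E\subset\BR^d$, $d\ge3$, be open and bounded, and let
$L^jv=\mathop{\mathrm{div}}(a^j\nabla v)-\alpha v$ with $\alpha>0$ and $a^j$
as in {\rm(\ref{eq1.1})}. If $\mu^j=f^j\,dx$ with $f^j\in L^{d/2}(E)$, and
{\rm(H3)} holds, then the conclusions of Theorems {\rm\ref{th3.4}} and
{\rm\ref{th4.3}} hold for every $\lambda$ such that $q(e^{\lambda c}-1)<1$.
\end{corollary}
\begin{proof}
Split $\sum_j|f^j|$ into a bounded function and a function with small
$L^{d/2}$-norm. By the Sobolev inequality, (H2) holds, and the first
inequality in (H4) holds with arbitrarily small $\beta>0$ and some $\gamma$.
\end{proof}

\section{Divergence form operators}
\label{sec5}

In this section $E\subset\BR^d$, $d\ge2$, is open and bounded,
$D=H^1_0(E)$, and $\EE(v,w)=\int\nabla v\cdot\nabla w\,dx$. We take two
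operators (\ref{eq1.1}) with $\Lambda>1$, and
\[
\II_1=\{2\},\quad\II_2=\{1\},\qquad c_{1,2}=c_{2,1}=c,\qquad
\mu^1=\mu^2=\mu\ge0.
\]
We write $j(k)=1$ for even $k$ and $j(k)=2$ for odd $k$.

\subsection{Necessity of the trace inequality}

To make the nonexistence results independent of the notion of solution, we
use a very weak notion of supersolution.

\begin{definition}
A \emph{generalized supersolution} is a pair $(w^1,w^2)$ such that $w^j$ is
a nonnegative $L^j$-superharmonic function with Riesz measure
$\sigma^j\ge\mu$, and $|w^1-w^2|\le c$ a.e.
\end{definition}

This covers solutions in the sense of Section \ref{sec3}, as well as
solutions whose components are Green potentials, as in \cite{K1}. Recall
that for $M>0$ the function $w^j\wedge M$ is a weak supersolution in
$H^1_{loc}(E)$, and that its Riesz measure $\sigma^j_M$ converges vaguely to
$\sigma^j$ as $M\to\infty$ (see \cite[Chapters 7 and 21]{HKM}). We will also
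use Maz'ya's inequality \cite[Chapter 2]{M}:
\begin{equation}
\label{eq5.1}
\beta(\mu)\le4\sup\Big\{\frac{\mu(K)}{\capa(K,E)}:\ K\subset E
\mbox{ compact}\Big\},
\end{equation}
where $\capa(K,E)$ is the infimum of $\int|\nabla v|^2\,dx$ over
$v\in C_c^\infty(E)$ with $v\ge1$ on $K$, and $0/0=0$.

Let $V\subset E$ be open and $K\subset V$ compact. Suppose that the
capacitary potential $h\in H^1_0(V)$ of $K$, extended by zero, is continuous
on $\BR^d$ and equals $1$ on $K$. Fix $\rho\in(1,\Lambda)$ and for $k\ge0$
put
\[
t_k=\rho^{-k},\qquad\Delta_k=t_k-t_{k+1},\qquad
\chi_k=\frac{h\wedge t_k-h\wedge t_{k+1}}{\Delta_k},\qquad
\psi_k=\chi_k-\chi_{k-1},
\]
where $\chi_{-1}=0$. The functions $\psi_k$ are nonnegative and belong to
$H^1_0(V)\cap C_c(V)$, and $\psi_0=1$ on $K$. We consider scalar
coefficients such that
\begin{equation}
\label{eq5.2}
a^{j(k)}=1,\quad a^{j(k+1)}=\Lambda\quad\mbox{on }\{t_{k+1}<h<t_k\},\qquad
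k\ge0.
\end{equation}
Their values elsewhere play no role.

\begin{lemma}
\label{lem5.2}
If {\rm(\ref{eq5.2})} holds and a generalized supersolution exists, then
\begin{equation}
\label{eq5.3}
\sum_{k\ge0}\Lambda^{-k}\int\psi_k\,d\mu
\le2c\,\capa(K,V)\sum_{k\ge0}\frac{\Lambda^{-k}}{\Delta_k}
=\frac{2c\,\rho\Lambda}{(\rho-1)(\Lambda-\rho)}\capa(K,V).
\end{equation}
\end{lemma}
\begin{proof}
Write $C_K=\capa(K,V)$. For $0<t\le1$ the function $h\wedge t$ is
superharmonic in $V$, and its Riesz measure $\omega_t$ is carried by the
compact set $\{h=t\}$. We have $\omega_1(V)=C_K$ and
\begin{equation}
\label{eq5.4}
t\,\omega_t(V)=\int_{\{h<t\}}|\nabla h|^2\,dx
=\int(h\wedge t)\,d\omega_1=t\,C_K.
\end{equation}
For bounded $w\in H^1_{loc}(E)$ put
$B_k(w)=\int\nabla w\cdot\nabla\chi_k\,dx$. Then
$\Delta_kB_k(w)=\int w\,d(\omega_{t_k}-\omega_{t_{k+1}})$, so
\begin{equation}
\label{eq5.5}
|B_k(w)|\le2C_K\|w\|_\infty/\Delta_k.
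\end{equation}

Let $(w^1,w^2)$ be a generalized supersolution and $w^j_M=w^j\wedge M$. We
test the equation for $w^{j(k)}_M$ with $\psi_k$. By (\ref{eq5.2}),
\[
\int\psi_k\,d\sigma^{j(k)}_M
=B_k(w^{j(k)}_M)-\Lambda B_{k-1}(w^{j(k)}_M),
\]
where $B_{-1}=0$. Multiplying by $\Lambda^{-k}$ and summing, we get
\[
\sum_{k=0}^n\Lambda^{-k}\int\psi_k\,d\sigma^{j(k)}_M
=\sum_{k=0}^{n-1}\Lambda^{-k}B_k\big(w^{j(k)}_M-w^{j(k+1)}_M\big)
+\Lambda^{-n}B_n(w^{j(n)}_M).
\]
Since $|w^1_M-w^2_M|\le c$, (\ref{eq5.5}) bounds the sum on the right by the
right-hand side of (\ref{eq5.3}). The last term tends to zero as
$n\to\infty$, by (\ref{eq5.5}) and because $\rho<\Lambda$. The terms on the
left are nonnegative, so every partial sum obeys this bound. We now let
$M\to\infty$ in each partial sum and use $\sigma^j\ge\mu$.
\end{proof}

\begin{theorem}
\label{th5.3}
Let $\Lambda>1$. In {\rm(i)} and {\rm(ii)}, $\mu$ is an arbitrary finite
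positive measure on $E$.
\begin{enumerate}[\rm(i)]
\item If $c>2\log\big(1+2(\Lambda-1)^2/\Lambda\big)\,\beta(\mu)$, then
{\rm(\ref{eq1.3})} has a solution for every pair of operators
{\rm(\ref{eq1.1})}.
\item If $c<\frac18(1-\Lambda^{-1/2})^2\beta(\mu)$, then there are scalar
coefficients $a^1,a^2$ with values in $\{1,\Lambda\}$ for which no
generalized supersolution exists.
\item If $E$ is a ball and $c<\frac18(\log\Lambda-1+\Lambda^{-1})$, then the
conclusion of {\rm(ii)} holds for some measure $\mu$ with bounded density
and $\beta(\mu)\le1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Example \ref{ex2.1}, Remark \ref{rem3.1} and Theorem
\ref{th3.4}.

(ii) By (\ref{eq5.1}) there is a compact set $K$ such that
\begin{equation}
\label{eq5.6}
\mu(K)>2c\,(1-\Lambda^{-1/2})^{-2}\capa(K,V)
\end{equation}
with $V=E$. The capacity is continuous along decreasing sequences of compact
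sets $K$ and increasing sequences of open sets $V$. So we may assume that
(\ref{eq5.6}) holds with $K$ a finite union of closed dyadic cubes and $V$
the interior of such a union. Then $h$ is continuous by the exterior cone
condition. Define the coefficients by (\ref{eq5.2}) with
$\rho=\sqrt\Lambda$, and put them equal to $1$ elsewhere. The right-hand
sides of (\ref{eq5.3}) and (\ref{eq5.6}) then coincide, while the left-hand
side of (\ref{eq5.3}) is at least $\mu(K)$. By Lemma \ref{lem5.2} there is
no generalized supersolution.

(iii) Let $V=E$ and let $K$ be a smaller concentric ball. Choose
$\rho\in(1,\Lambda)$ with $8c<\log\rho-1+\rho^{-1}$, and take the
coefficients (\ref{eq5.2}). Put
\[
\mu_n=\tfrac14h^{-2}|\nabla h|^2\,\mathbf 1_{\{h>t_n\}}\,dx.
\]
Testing $-\Delta h\ge0$ with $v^2/h$ gives Hardy's inequality
$\beta(\mu_n)\le1$. On $\{t_{k+1}<h<t_k\}$ we have
$\psi_k=(h-t_{k+1})/\Delta_k$. Hence, by (\ref{eq5.4}), for $k<n$,
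\[
\int\psi_k\,d\mu_n
\ge\frac{C_K}{4\Delta_k}\int_{t_{k+1}}^{t_k}\frac{t-t_{k+1}}{t^2}\,dt
=\frac{C_K}{4\Delta_k}\,(\log\rho-1+\rho^{-1}).
\]
Therefore $\mu_n$ violates (\ref{eq5.3}) for large $n$.
\end{proof}

As $\Lambda\to1$, the constants in (i) and (ii) are both of order
$(\Lambda-1)^2$. The ratio of the constants in (i) and (iii) is bounded on
the whole range $1<\Lambda<\infty$. Part (ii) applies to Lebesgue measure,
so without discounting even the constant payoff $1$ is not admissible at
small costs. The next example gives one pair of operators which serves for
all costs.

\begin{example}
\label{ex5.4}
Let $E$ be the unit ball, $d\ge3$, $G(x)=|x|^{2-d}-1$ and
$\rho=\sqrt\Lambda$. Put $a^{j(k)}=1$, $a^{j(k+1)}=\Lambda$ on
$\{\rho^{-k-1}<G<\rho^{-k}\}$ for all $k\in\mathbb Z$. For $i\ge1$, the
function $h=(\Lambda^{-i}G)\wedge1$ is the capacitary potential of the ball
$K_i=\{G\ge\Lambda^i\}$, and it satisfies (\ref{eq5.2}). Let $r_i$ be the
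radius of $K_i$. By Lemma \ref{lem5.2}, a generalized supersolution can
exist only if $\mu(K_i)=O(r_i^{d-2})$. This fails for $\mu=|x|^{-s}\,dx$
with $2<s<d$. Thus, however close $\Lambda$ is to $1$, for every
$1\le p<d/2$ there is a datum in $L^p(E)$ for which (\ref{eq1.3}) has no
solution at any cost.
\end{example}

\subsection{Nonuniqueness in the energy space}

\begin{theorem}
\label{th5.5}
Let $E$ be the unit ball, $\mu=0$ and $1<\rho<\Lambda$. There are scalar
coefficients $a^1,a^2$ with values in $\{1,\Lambda\}$ such that, for every
$c>0$, system {\rm(\ref{eq1.3})} has a nonzero solution $u\in H^1_0(E)^2$
besides the zero solution. Moreover, $u\in\KK_\lambda$ whenever
\begin{equation}
\label{eq5.7}
0<\lambda c<\frac{\Lambda-\rho}{\Lambda+\rho}\cdot\frac{\log\rho}{2}.
\end{equation}
\end{theorem}
\begin{proof}
Let $G$ be the Green function of $-\Delta$ with pole at $0$. For
$v\in C_c^\infty(E)$ let $\bar v(s)$ be the mean of $v$ over the sphere
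$\{G=s\}$. For bounded Borel $\phi\ge0$, polar coordinates give
\begin{equation}
\label{eq5.8}
\int\phi(G)|\nabla G|^2\,dx=\int_0^\infty\phi\,ds,\qquad
\int\phi(G)\nabla G\cdot\nabla v\,dx=\int_0^\infty\phi\,\bar v'\,ds.
\end{equation}
Let $s_0=0$, $s_1=1$, $s_{k+1}=s_k+2\rho^k$ for $k\ge1$, and let
$I_k=(s_k,s_{k+1})$. On $\{G\in I_k\}$ put $a^{j(k)}=1$ and
$a^{j(k+1)}=\Lambda$. With $b=c\Lambda/(\Lambda-\rho)$, define continuous
functions $F^1,F^2$ by $F^j(0)=0$ and
\[
(F^{j(k)})'=b\rho^{-k},\qquad(F^{j(k+1)})'=b\rho^{1-k}/\Lambda\qquad
\mbox{on }I_k.
\]
We set $u^j=F^j(G)$. Both slopes on $I_k$ are at most $b\rho^{-k}$, so
$u^j\in H^1_0(E)$ by (\ref{eq5.8}).

On $I_k$ the difference $F^{j(k)}-F^{j(k+1)}$ has slope $c\rho^{-k}$. It
therefore rises from $0$ to $c$ on $I_0$, and from $-c$ to $c$ on $I_k$ for
$k\ge1$. Hence $|u^1-u^2|\le c$, and
\begin{equation}
\label{eq5.9}
u^{j(k)}=u^{j(k+1)}-c\quad\mbox{on }\{G=s_k\},\qquad k\ge1.
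\end{equation}
Write $a^j\nabla u^j=\phi^j(G)\nabla G$. Then $\phi^{j(k)}=b\rho^{-k}$ on
$I_k\cup I_{k+1}$, and $\phi^2=b\rho$ on $I_0$. So $\phi^j$ is a step
function decreasing to zero, which jumps only at the points $s_k$ with
$k\ge1$, $j(k)=j$. By (\ref{eq5.8}) and integration by parts, $-L^ju^j$ is a
positive measure carried by the corresponding spheres. By (\ref{eq5.9})
these spheres lie in the contact set of $u^j$. Thus $u$ is a solution.

For $k\ge1$, the sum $F^1+F^2$ increases on $I_k$ by $2c\vartheta$, where
$\vartheta=(\Lambda+\rho)/(\Lambda-\rho)$. Hence $F^j\le c\vartheta k+C$ on
$I_k$, and by (\ref{eq5.8}),
\[
\int|\nabla e^{\lambda u^j}|^2\,dx
\le C\sum_{k\ge0}e^{2\lambda c\vartheta k}\rho^{-k}.
\]
Under (\ref{eq5.7}) the series converges, so
$e^{\lambda u^j}-1\in H^1_0(E)$.
\end{proof}

\begin{remark}
\label{rem5.6}
For $\mu=0$ and $N=2$, Theorem \ref{th4.3} and Example \ref{ex2.1} give
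uniqueness in $\KK_\lambda$ as soon as
\[
\lambda c>\log(1+2\sqrt\Lambda)=\tfrac12\log\Lambda+O(1).
\]
Theorem \ref{th5.5} with $\rho=\Lambda/\log\Lambda$ shows that uniqueness
can fail for $\lambda c<(\frac12-o(1))\log\Lambda$. The exponent in Theorem
\ref{th4.3} is therefore asymptotically sharp as $\Lambda\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADP}
B. Abdellaoui, A. Dall'Aglio and I. Peral, Some remarks on elliptic problems
with critical growth in the gradient, {\em J. Differential Equations}
{\bf 222} (2006) 21--62.

\bibitem{BL}
A. Bensoussan and J.-L. Lions, {\em Impulse Control and Quasi-Variational
Inequalities}, Gauthier-Villars, Paris, 1984.

\bibitem{DHP}
B. Djehiche, S. Hamad\`ene and A. Popier, A finite horizon optimal multiple
switching problem, {\em SIAM J. Control Optim.} {\bf 48} (2009) 2751--2770.

\bibitem{EF}
L.C. Evans and A. Friedman, Optimal stochastic switching and the Dirichlet
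problem for the Bellman equation, {\em Trans. Amer. Math. Soc.} {\bf 253}
(1979) 365--389.

\bibitem{FeM}
V. Ferone and F. Murat, Nonlinear problems having natural growth in the
gradient: an existence result when the source terms are small,
{\em Nonlinear Anal.} {\bf 42} (2000) 1309--1326.

\bibitem{FM}
M. Fuhrman and M.-A. Morlais, Optimal switching problems with an infinite
set of modes: an approach by randomization and constrained backward SDEs,
{\em Stochastic Process. Appl.} {\bf 130} (2020) 3120--3153.

\bibitem{HZ}
S. Hamad\`ene and J. Zhang, Switching problem and related system of
reflected backward SDEs, {\em Stochastic Process. Appl.} {\bf 120} (2010)
403--426.

\bibitem{HJ}
B. Hanouzet and J.-L. Joly, Convergence uniforme des it\'er\'es
d\'efinissant la solution d'une in\'equation quasi variationnelle abstraite,
{\em C. R. Acad. Sci. Paris S\'er. A} {\bf 286} (1978) 735--738.

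\bibitem{HMV}
K. Hansson, V.G. Maz'ya and I.E. Verbitsky, Criteria of solvability for
multidimensional Riccati equations, {\em Ark. Mat.} {\bf 37} (1999) 87--120.

\bibitem{HKM}
J. Heinonen, T. Kilpel\"ainen and O. Martio, {\em Nonlinear Potential Theory
of Degenerate Elliptic Equations}, Dover, Mineola, 2006.

\bibitem{HT}
Y. Hu and S. Tang, Multi-dimensional BSDE with oblique reflection and
optimal switching, {\em Probab. Theory Related Fields} {\bf 147} (2010)
89--121.

\bibitem{KS}
D. Kinderlehrer and G. Stampacchia, {\em An Introduction to Variational
Inequalities and Their Applications}, Academic Press, New York, 1980.

\bibitem{K1}
T. Klimsiak, Systems of quasi-variational inequalities related to the
switching problem, arXiv:1609.02221.

\bibitem{K2}
T. Klimsiak, Obstacle problem for evolution equations involving measure data
and operator corresponding to semi-Dirichlet form, arXiv:1612.07274.

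\bibitem{LB}
S.M. Lenhart and S.A. Belbas, A system of nonlinear partial differential
equations arising in the optimal control of stochastic systems with
switching costs, {\em SIAM J. Appl. Math.} {\bf 43} (1983) 465--475.

\bibitem{MOR}
Z.-M. Ma, L. Overbeck and M. R\"ockner, Markov processes associated with
semi-Dirichlet forms, {\em Osaka J. Math.} {\bf 32} (1995) 97--119.

\bibitem{M}
V. Maz'ya, {\em Sobolev Spaces with Applications to Elliptic Partial
Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{O}
Y. Oshima, {\em Semi-Dirichlet Forms and Markov Processes}, De Gruyter,
Berlin, 2013.

\bibitem{PPS}
Y. Peres, S. Popov and P. Sousi, On recurrence and transience of
self-interacting random walks, {\em Bull. Braz. Math. Soc.} {\bf 44} (2013)
841--867.

\bibitem{R}
P. Reimann, Brownian motors: noisy transport far from equilibrium,
{\em Phys. Rep.} {\bf 361} (2002) 57--265.

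\end{thebibliography}
\end{document}
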